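# Optical Constants and Functions of Corundum-Type Insulators from Finite-Band Reflectance: Kramers–Kronig Relations without Extrapolation and with Sharp Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The determination of optical constants from a reflectance spectrum with an unmeasured high-energy interval is considered for causal passive media, with no model of the missing spectrum.

The smallest worst-case error of the reflection phase that any method can have is found exactly, for any number of anchor points. An explicit formula attains it. Its gain over the multiply subtractive Kramers–Kronig method is exponential in the number of anchors.

For an insulator, a series is obtained that gives the phase exactly from the in-band reflectance alone. If the reflectance has relative error of order $\delta$, the optical constants, the plasmon energy and the effective electron number are recovered with errors $\delta^\gamma$, $\delta^\gamma\ln(1/\delta)$ and $\delta^\gamma/\ln(1/\delta)$. None of these orders can be improved. For corundum measured up to 30 eV, $\gamma=0.83$ at the exciton and $\gamma=0.24$ at the plasmon.

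## I. Introduction

Corundum, $\alpha$-Al$_2$O$_3$, is a standard window material and laser host, and its vacuum ultraviolet spectra have been studied repeatedly [1–3]. Above the absorption edge, its optical constants are usually found from the reflectance $R(E)$ by the Kramers–Kronig (KK) relation, which needs $R$ at all energies.

Harutunyan et al. [1] measured $R$ at 5–30 eV, used refractive-index data at lower energies, and assumed $R\propto E^{-4}$ above 30 eV. They obtained $n$, $k$, $\varepsilon$, the loss functions, the effective electron number $N_{\rm eff}$, and plasmon energies near 25 eV. The error caused by the assumed tail was not estimated.

There are better treatments of the tail. They use the transparent region [4,5], anchor points of known phase (the multiply subtractive method, MSKK) [6], an ellipsometric window [7], variational fitting [8], or a bridge to x-ray tables [9]. These do not provide an error bound valid for every passive medium.

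Finite-band inversion and rigorous bounds have been developed for data on the complex response itself or on its real and imaginary parts [10–14]. In particular, Milton, Eyre and Mantese [11] bound the dispersion of $\varepsilon$, and Grabovsky and Hovsepyan [14] obtain power laws for its extrapolation. Reflectance gives only a modulus, and $\ln R$ is unbounded outside the band. I know of no earlier sharp error bounds for this problem.

In this article such bounds are derived, together with formulas that attain them. Three borrowed ideas are used. Relations with the modulus given on one interval and the phase on another go back to Bode [15]. The arctangent of a Blaschke product is the extremal function in Osipenko's recovery of bounded harmonic functions [16]. Separation of variables with a spectral cutoff is the classical treatment of the Cauchy problem for Laplace's equation. Mere uniqueness for exact data, which follows from analytic continuation, is not claimed as new.

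## II. Methods of investigation

**Passive media.** We consider normal incidence on a homogeneous nonmagnetic half-space. For corundum cut parallel to $C_3$, the polarizations $\vec E\parallel C_3$ and $\vec E\perp C_3$ are two separate scalar problems. Put

$$
r=\frac{\sqrt\varepsilon-1}{\sqrt\varepsilon+1},\qquad U=\ln r=\ell+i\theta,\qquad \ell=\tfrac12\ln R,
$$

so that

$$
n+ik=-\coth(U/2),\qquad \varepsilon=\coth^2(U/2).\tag{1}
$$

Let $Q$ be the open first quadrant of the complex energy plane. Causality and passivity make $\varepsilon$ analytic with ${\rm Im}\,\varepsilon>0$ in $Q$, and real and greater than 1 on the imaginary axis. Hence $r$ maps $Q$ into the upper half of the unit disc. At infinity $\varepsilon\simeq1-E_0^2/E^2$, where $E_0$ is fixed by the electron density.

Accordingly, a *medium* will mean a function $U$ such that:

- (M1) $U$ is analytic in $Q$, locally Hölder continuous in $\overline Q$, and real on the imaginary axis.
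- (M2) $\ell\le0$ and $0\le\theta\le\pi$.
- (M3) $U(E)+2\ln(-iE)$ has a finite limit $\ln(E_0^2/4)$ at infinity.

Hölder continuity is the only technical assumption. Conversely, any such $U$ gives, by (1) and reflection in the imaginary axis, a causal passive $\varepsilon$ with the correct high-energy behaviour. An *insulator* with edge $g$ is a medium with $\theta=0$ on $[0,g]$.

The method is to write dispersion relations in which the unmeasured region enters through the bounded function $\theta$ instead of through $\ln R$. Their optimality is proved with the following lemma. Throughout, $\Omega$ is the upper end of the measured band.

**Lemma.** *Let $v$ be analytic in $Q$, Hölder continuous in $\overline Q\cup\{\infty\}$, and real on the imaginary axis, with $|{\rm Im}\,v|\le\pi/2$. Then there is a function $U_0$ such that $U_0+v$ and $U_0-v$ are media. If ${\rm Im}\,v=0$ on $[0,g]$, where $g<\Omega$, both are insulators.*

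*Proof.* Let $\chi$ be 0 on $[0,\Omega]$, 1 on $[2\Omega,\infty)$, and linear in between. For $E\ge0$ put

$$
\theta_0=|{\rm Im}\,v|+(\pi-2|{\rm Im}\,v|)\chi .
$$

Then $0\le\theta_0\pm{\rm Im}\,v\le\pi$. The function $\theta_0-2\arctan(E/\Omega)$ vanishes at 0 and $\infty$, and its odd extension is Hölder continuous on the extended real line. By Privalov's theorem (conjugation preserves Hölder continuity), it is the imaginary part of a function $F$ that is analytic in the upper half-plane and Hölder continuous up to the boundary and at infinity. By oddness, $F$ is real on the imaginary axis.

Take $U_0=F-2\ln(1-iE/\Omega)-C$. Then ${\rm Im}\,U_0=\theta_0$ on the positive axis, and $U_0\pm v$ satisfy (M1) and (M3). The phase bounds extend to $Q$ by the maximum principle. The real parts are negative when the constant $C$ is large. ∎

**Elliptic coordinates.** For $0<g<\Omega$, let $K,K'$ be the complete elliptic integrals of modulus $g/\Omega$, and put $H=\pi K'/2K$. The function

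$$
E=g\,{\rm sn}(2Kw/\pi,\;g/\Omega),\qquad w=x+iy,
$$

maps the rectangle $0<x<\pi/2$, $0<y<H$ conformally onto $Q$. The bottom goes to $[0,g]$, the right side to $[g,\Omega]$, the top to $[\Omega,\infty]$, and the left side to the imaginary axis. The corner $w=iH$ is a simple pole. For $g<E<\Omega$ we have the coordinate $y$ and define the exponent $\gamma$:

$$
y(E)=\frac{\pi}{2K}\int_g^E\frac{\Omega\,dt}{\sqrt{(t^2-g^2)(\Omega^2-t^2)}},\qquad \gamma(E)=1-\frac{y(E)}H .\tag{2}
$$

## III. Results and discussion

**The optimal relation with anchor points.** Suppose that $R$ is known on $M=[0,\infty)\setminus(\Omega,\Omega')$. The case $\Omega'=\infty$ is that of [1,6], and finite $\Omega'$ is that of the x-ray method [9]. Suppose also that $\theta$ is known at $N\ge0$ distinct anchors $E_j\in(0,\Omega)$. An anchor in the transparent region has $\theta(E_j)=0$ and needs no phase measurement.

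Define $z$ and $\sigma$ in $Q$, and by continuity on its boundary, by

$$
\frac12\Big(z+\frac1z\Big)=\frac{\Omega-t^2/\Omega'}{(1-\Omega/\Omega')\,t},\quad |z|<1;\qquad
\sigma^2=\frac{\Omega^2-t^2}{1-t^2/\Omega'^2},\quad{\rm Re}\,\sigma>0 .
$$

Both right-hand sides are nonreal in $Q$, so these functions are analytic there. With $\sigma_j=\sigma(E_j)$ put

$$
B=z\prod_{j=1}^N\frac{\sigma-\sigma_j}{\sigma+\sigma_j},\qquad \Phi=\frac12\Big(B+\frac1B\Big),\qquad S=\Big(1-\frac{t^2}{\Omega'^2}\Big)\sigma .
$$

For $E\in(0,\Omega)$ different from the anchors, define

$$
G(t)=\frac{2S(E)}{\pi\Phi(E)}\,\frac{t\,\Phi(t)}{(t^2-E^2)S(t)},
$$

$$
\hat\theta(E)=-\frac12\,{\rm P}\!\!\int_M G\ln R\,dt-\pi\sum_j\theta(E_j)\,{\rm Res}_{E_j}G+\frac\pi2\int_\Omega^{\Omega'}{\rm Im}\,G\,dt .\tag{3}
$$

The last term does not depend on the sample.

**Theorem 1.** *For every medium,*

$$
|\theta(E)-\hat\theta(E)|\le2\arctan|B(E)| .\tag{4}
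$$

*No method, linear or nonlinear, has a smaller worst-case error with these data. This remains true if $E_0$ is also supplied.*

*Proof.* The function $B$ is real on $M$, imaginary on the imaginary axis, and of modulus one on $(\Omega,\Omega')$. Its finite zeros in $\overline Q$ are 0 and the $E_j$, and they are simple. The function $S$ is real on $M$ and on the imaginary axis, and equals $-i|S|$ on $(\Omega,\Omega')$.

Therefore $G$ is real on $M$ and on the imaginary axis. On $(\Omega,\Omega')$ it is imaginary, and ${\rm Im}\,G(t)$ has the sign of $\Phi(t)\Phi(E)$. It has simple poles at the $E_j$ and at $E$, where its residue is $1/\pi$. It is integrable at $\Omega$ and $\Omega'$, and is $O(t^{-2})$ at infinity.

Let $V$ satisfy (M1) and grow at most logarithmically. Integrate $VG\,dt$ around $Q$, passing above the poles, and take the real part. The imaginary axis and the large arc contribute nothing. Each pole contributes $\pi\,{\rm Im}V\,{\rm Res}\,G$. Thus

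$$
{\rm Im}V(E)=-{\rm P}\!\!\int_M G\,{\rm Re}V\,dt-\pi\sum_j{\rm Im}V(E_j)\,{\rm Res}_{E_j}G+\int_\Omega^{\Omega'}{\rm Im}V\,{\rm Im}\,G\,dt .\tag{5}
$$

Taking $V=U$ and using $|\theta-\pi/2|\le\pi/2$ gives

$$
|\theta(E)-\hat\theta(E)|\le\frac\pi2\int_\Omega^{\Omega'}|{\rm Im}\,G|\,dt .\tag{6}
$$

To evaluate the integral, take $V=v_\rho=2i\arctan(\rho B)$ with $0<\rho<1$. This function vanishes at the anchors and is imaginary on $M$, so only the last term of (5) survives. Also

$$
{\rm Im}\,v_\rho=\arctan\frac{2\rho\,{\rm Re}B}{1-\rho^2|B|^2},
$$

which on $(\Omega,\Omega')$ tends boundedly to $(\pi/2)\,{\rm sgn}\,\Phi$ as $\rho\to1$. Hence the right side of (6) equals $2\arctan|B(E)|$.

For optimality, apply the Lemma to $v_\rho$. The media $U_0\pm v_\rho$ have the same reflectance on $M$ and the same anchor phases. Their phases at $E$ differ by $4\arctan(\rho|B(E)|)$. Any method errs by at least half of this on one of them. Now let $\rho\to1$.

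If $\Omega'<\infty$, then $v_\rho(\infty)=0$, so the two media have the same $E_0$. If $\Omega'=\infty$, replace $v_\rho$ by $(1+z^2)^\alpha v_\rho$. The new factor vanishes at infinity and is real on $M$ and on the imaginary axis. Its modulus is at most $2^\alpha$ and its argument is at most $\alpha\pi/2$ in absolute value. So the Lemma applies for small $\alpha>0$, and we let $\alpha\to0$ before $\rho\to1$. ∎

For example, with no anchors and $\Omega'=\infty$, the optimal error is $\arcsin(E/\Omega)$.

**Comparison with MSKK.** Let $\Omega'=\infty$, and let the anchors stay below a fixed energy smaller than $\Omega$. Suppose MSKK is used with a fixed continuous tail $R_{\rm tail}$. Let $D=\ln(R/R_{\rm tail})$ be $O(\ln t)$ and nonzero on some interval $(\Omega,\Omega+h_0)$. By the subtracted KK relation [6], its error is

$$
\frac E\pi P_N\left|\int_\Omega^\infty\frac{D(t)\,q(t)}{t^2-E^2}\,dt\right|,\qquad
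P_N=\prod_j\frac{|\sigma(E)^2-\sigma_j^2|}{\sigma_j^2},\qquad q(t)=\prod_j\frac{\Omega^2-E_j^2}{t^2-E_j^2}.
$$

For $h<h_0$ we have $q\ge e^{-ChN}$ on $(\Omega,\Omega+h)$, while $q\le e^{-cN}$ beyond $\Omega+h_0$. Here $c,C>0$ do not depend on $h$ or $N$. Since $D$ has one sign on $(\Omega,\Omega+h_0)$ and $h$ is arbitrary, the MSKK error is $P_Ne^{o(N)}$.

The bound (4), on the other hand, is at most

$$
2P_N\prod_j\big(1+\sigma(E)/\sigma_j\big)^{-2}.
$$

With the same data, (3) therefore gains asymptotically a factor of at least $\big(1+\sqrt{1-E^2/\Omega^2}\big)^2$ **per anchor**. For $\Omega=30$ eV this is 2.4 at 25 eV and approaches 4 at low energies.

**The exact relation for an insulator.** From now on $R$ is known only on $[0,\Omega]$, and the whole transparent region is used. Let $a(x)$ and $b(y)$ be the values of $\ell$ on the bottom and the right side of the rectangle. The index $m$ runs over the positive odd integers. Put $s_m=\sin(m\pi/2)$, $\mu_j=j\pi/H$, and

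$$
(Tb)(y)=\sum_{j\ge1}b_j\tanh\frac{\pi\mu_j}2\,\sin\mu_jy,\qquad b_j=\frac2H\int_0^Hb\cos\mu_jy\,dy,
$$

$$
c_m=\frac4\pi\left[s_m\int_0^Hb(y)\frac{\cosh m(H-y)}{\sinh mH}\,dy-\int_0^{\pi/2}a(x)\cos mx\,dx\right].\tag{7}
$$

Let $p_m$ and $t_m$ denote $(4/\pi)\int_0^{\pi/2}\theta\sin mx\,dx$, taken along the bottom and the top respectively.

**Theorem 2.** *For every medium and $g<E<\Omega$,*

$$
\theta(E)=(Tb)(y)+\sum_ms_m\,(c_m\sinh my+p_m\cosh my),\tag{8}
$$

$$
t_m=c_m\sinh mH+p_m\cosh mH,\qquad |t_m-2/m|\le2 .\tag{9}
$$

*For an insulator $p_m=0$, so (8) contains only the reflectance below $\Omega$.*

*Proof.* Integrate $U\sin m(w-iH)\,dw$ around the rectangle and take the imaginary part. The logarithmic singularity at $iH$ contributes nothing. Neither does the left side, where the differential is real. The other three sides give

$$
\int_0^{\pi/2}\!(\theta\sin mx\cosh mH-a\cos mx\sinh mH)\,dx+s_m\!\int_0^H\!b\cosh m(H-y)\,dy=\frac\pi4t_m .
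$$

This is the equality in (9). The inequality follows from $|\theta-\pi/2|\le\pi/2$, since the integrals of $\sin mx$ and $|\sin mx|$ over $(0,\pi/2)$ are $1/m$ and 1.

Next put

$$
F(w)=\frac{b_0}2+\sum_{j\ge1}b_j\frac{\cosh\mu_jw}{\cosh(\pi\mu_j/2)} .
$$

The even $2H$-periodic extension of $b$ is Hölder continuous, so its Fourier series and conjugate series converge uniformly. Hence the series for $F$ converges uniformly on $x=\pm\pi/2$ and, by periodicity and the maximum principle, between these lines. On the right side $F=b+iTb$. On the other three sides $F$ is real.

Since ${\rm Re}(U-F)=0$ on the right side, ${\rm Im}(U-F)$ extends evenly across it to a bounded harmonic function on $(0,\pi)\times(0,H)$. This function vanishes on the vertical sides and has sine coefficients $p_m$ and $t_m$ on the horizontal ones. By uniqueness for the bounded Dirichlet problem,

$$
{\rm Im}(U-F)=\sum_m\frac{t_m\sinh my+p_m\sinh m(H-y)}{\sinh mH}\,\sin mx .\tag{10}
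$$

Setting $x=\pi/2$ and using (9) gives (8). ∎

**Measurement errors.** Fix $E\in(g,\Omega)$ and write $y=y(E)$, $\gamma=\gamma(E)$. The measured function is $\ell^*=\ell+e$, where $e$ is Hölder continuous and $|e|\le\delta$ on $[0,\Omega]$. To represent finite resolution, we fix an interval $[y-\eta,y+\eta]\subset(0,H)$ and require $|d^je/dy^j|\le\delta\eta^{-j}$ on it for $j=1,2,3$. Put

$$
d_m=\min\left\{\frac4\pi\Big(1+\frac1m\Big)\delta,\ \frac2{\sinh mH}\right\}.
$$

For the finitely many $m$ where the first entry is the smaller, compute $c_m^*$ from (7) with the measured data. For the others put $c_m^*=2/(m\sinh mH)$. The reconstructed phase is

$$
\theta^*=Tb^*+\sum_ms_mc_m^*\sinh my .\tag{11}
$$

Let $\Delta$ be the smallest error in $\theta(E)$ that any method can guarantee for all insulators with edge $g$ and all such $e$.

**Theorem 3.** *We have*

$$
\max_m\ \min\Big\{\delta,\frac{\pi}{2\sinh mH}\Big\}\sinh my\ \le\ \Delta\ \le\ \Lambda\delta+\sum_md_m\sinh my,\tag{12}
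$$

$$
\Lambda=\frac2\pi\Big(1+\ln\frac H\eta\Big)+\frac{8}{\pi(e^{\pi^2/H}-1)} .
$$

*Formula (11) satisfies the upper bound. As $\delta\to0$, both sides of (12) lie between positive constant multiples of $\delta^\gamma$.*

*Proof.* Equations (7) and (9) give $|c_m^*-c_m|\le d_m$, so for the upper bound it remains to estimate $Te$. If every $\tanh$ in $T$ is replaced by 1, we obtain the conjugate function of the even periodic extension of $e$:

$$
\frac1{2H}\int_0^H[e(y-s)-e(y+s)]\cot\frac{\pi s}{2H}\,ds .
$$

The bracket has modulus at most $2\delta\min(s/\eta,1)$, and $\cot u\le1/u$. This gives the first term of $\Lambda$. The second follows from $|e_j|\le4\delta/\pi$ and $1-\tanh(\pi\mu_j/2)\le2\exp(-j\pi^2/H)$.

For the lower bound take $v=A\cos mw$, with $A=\min\{\delta,\pi/(2\sinh mH)\}$. Then $|{\rm Im}\,v|\le\pi/2$. On the left side and the bottom $v$ is real, and on the bottom $|v|\le\delta$. On the right side $v=-is_mA\sinh my$. By the Lemma, $U_0\pm v$ are insulators. Both are compatible with the data $\ell^*={\rm Re}\,U_0$, and their phases at $E$ differ by $2A\sinh my$.

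Finally, put $\nu=H^{-1}\ln(1/\delta)$. Use $d_m=O(\delta)$ for $m\le\nu$ and $d_m=O(e^{-mH})$ for $m>\nu$. The terms near $m=\nu$ dominate geometrically, so

$$
\sum_mm^jd_me^{my}=O(\nu^j\delta^\gamma),\qquad j=-1,0,1,2 .\tag{13}
$$

On the left of (12), the least odd $m\ge\nu$ gives at least a constant times $\delta^\gamma$. ∎

Weak absorption below the edge, from phonons or colour centres, can be included. Suppose $(4/\pi)\int_0^{\pi/2}|\theta|\,dx\le\delta'$ on the bottom. Then $|p_m|\le\delta'$. By (8) and (10), the error bound for (11) grows by at most $\delta'\,[\sum'\cosh my+1/(2\sinh y)]$, where $\sum'$ runs over the coefficients computed from the data.

**Optical functions.** Let $f(\ell,\theta)$ be any of $n$, $k$, $\varepsilon_1$, $\varepsilon_2$, or the volume and surface loss functions $-{\rm Im}\,\varepsilon^{-1}$ and $-{\rm Im}(\varepsilon+1)^{-1}$. It is reconstructed as $f(\ell^*,\theta^*)$. For an insulator, $N_{\rm eff}(E)$ is a known constant times $\int_g^Et\,\varepsilon_2\,dt$.

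The next result shows that the loss of accuracy is not confined to specially constructed media. Call an insulator *regular* if $\max R<1$ and, for some $c>0$ and integer $p\ge1$,

$$
\min\{\theta(t),\pi-\theta(t)\}\ge c\,[(t-g)/t^2]^p\qquad(t>g).\tag{14}
$$

Thus it absorbs everywhere above the edge, and the absorption vanishes no faster than a power at the edge and at infinity.

**Theorem 4.** *For a regular insulator, the reconstruction errors as $\delta\to0$ are:*

1. *$O(\delta^\gamma)$ for $f$ at $E$.*
2. *$O(\delta^\gamma\ln(1/\delta))$ for a plasmon energy $E$. This means a maximum of a loss function with negative second derivative, near which $U$ is $C^2$ on the real axis.*
3. *$O(\delta^\gamma/\ln(1/\delta))$ for $N_{\rm eff}(E)$.*

*Each order is optimal at every such insulator, provided $\partial f/\partial\theta\ne0$ at $E$ (with $f=\varepsilon_2$ in case 3). Precisely, for every small $\delta$ there is a second insulator for which the quantity differs by at least a constant times the stated order. It has the same $g$ and $E_0$, the same $R$ on $[g,\Omega]$, and $\ell$ within $\delta$ on $[0,g]$.*

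*Proof of the upper bounds.* By (1), $f$ has bounded derivatives of all orders when $\ell$ stays below a negative constant. So case 1 follows from Theorem 3.

For case 3, Parseval's identity gives $\int_0^H|Te|\,dy\le H\delta$. The integral of the remaining phase error from 0 to $y$ is bounded by (13) with $j=-1$. Since $dE/dy$ is bounded, the claim follows.

For case 2, split $e$ by a smooth cutoff supported in $[y-\eta,y+\eta]$ and equal to 1 near $y$. The local part is $O(\delta)$ in $C^3$, and the kernel of $T$ is smooth off the diagonal. Hence $Te=O(\delta)$ in $C^2$ near $y$. By (13), which is locally uniform in $y$, the reconstructed loss function converges to the true one in $C^2$ on a fixed neighbourhood. Its second derivative there stays below a negative constant, and its first derivative at $y$ is $O(\nu\delta^\gamma)$. It therefore has a unique maximum in that neighbourhood, within $O(\nu\delta^\gamma)$ of $y$.

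*Proof of optimality.* Let $m$ be the least odd integer with $m\ge\nu$, and put

$$
v=\beta e^{-mH}W(w)\cos mw,\qquad W=[\cos^2w\,(\sin^2w+\sinh^2H)]^p .
$$

The function $W$ is real on the left, bottom and right sides, and is nonzero on the right side for $y>0$. Near $w=\pi/2$, both $\cos^2w$ and $E(w)-g$ have a double zero. At $w=iH$, the second factor has a simple zero and $E(w)$ has a simple pole. Therefore $|W|\le C[(t-g)/t^2]^p$ at all energies $t>g$.

Since $|\cos mw|\le e^{mH}$, regularity lets us fix $\beta>0$, independent of $m$, such that $U+v$ satisfies (M2) on the boundary, and hence in $Q$. Decreasing $\beta$ if necessary gives $|v|\le e^{-mH}\le\delta$ on the bottom. Also, $v$ is real on the bottom and the left side, imaginary on the right side, and zero at infinite energy. So $U+v$ is an insulator with the required data and the same $E_0$.

Its phase on the right side is changed by $\psi=-s_m\beta e^{-mH}W\sinh my$. At the chosen point,

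$$
|\psi|\asymp\delta^\gamma,\qquad \psi'=(m+O(1))\,\psi .
$$

In case 1, $f$ changes by $f_\theta\psi+O(\psi^2)$.

In case 2, the slope of the loss function changes by $f_\theta\psi'(1+o(1))+O(\psi)$, which has order $\nu\delta^\gamma$. Since $\psi\to0$ in $C^2$ near $y$, the maximum persists with bounded curvature. It must therefore move by at least that order.

In case 3, the change is $\int_0^y[h\psi+O(\psi^2)]\,dy'$, where $h$ is continuous and $h(y)\neq0$. Because of the factor $\sinh my'$, this equals $h(y)\psi(y)m^{-1}(1+o(1))$, which has order $\delta^\gamma/\nu$. ∎

**Corundum.** The values in [1] are $g=8.2$ eV and $\Omega=30$ eV. They give $H=2.664$, $\sinh H=7.14$ and $\sinh3H\approx1479$. Table 1 evaluates (2) and (12) for $\delta=0.025$. This is a uniform tolerance of about 5% in $R$, the larger of the two quoted in [1]. At this accuracy, only $c_1$ in (11) is computed from the data.

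The exciton near 9 eV is well conditioned, while the plasmon near 25 eV is not. The choice $m=3$ in Theorem 3 gives two passive insulators with identical reflectance from 8.2 to 30 eV and reflectances within 0.43% of each other below 8.2 eV. Their phases at 25 eV differ by 0.46 rad.

These numbers are worst-case bounds over all insulators with this edge. No measured spectrum has been reprocessed here, and the bounds do not show that the plasmon shifts reported in [1] are wrong. A damaged surface layer that differs optically from the bulk lies outside the half-space model used both there and here.

In summary, the high-energy extrapolation can be removed from the KK analysis. With anchor points, relation (3) has exactly the smallest possible worst-case error. For an insulator, relation (8) is exact, and its stabilized form (11) gives the optical constants, the plasmon energy and $N_{\rm eff}$ with the best possible order of error.

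**Table 1.** Exponent $\gamma$ and phase bounds (12), in radians, for $g=8.2$ eV, $\Omega=30$ eV and $\delta=0.025$. The full upper bound is the last column plus $\Lambda\delta$. This term is below 0.12 for $\eta=0.0075$, which corresponds to 0.1 eV at 25 eV.

| $E$, eV | $y$ | $\gamma$ | Lower bound | $\sum d_m\sinh my$ |
|---|---|---|---|---|
| 9 | 0.448 | 0.83 | 0.011 | 0.032 |
| 15 | 1.272 | 0.52 | 0.041 | 0.14 |
| 20 | 1.667 | 0.37 | 0.078 | 0.28 |
| 25 | 2.026 | 0.24 | 0.23 | 0.65 |
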